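\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\EDdeg}{EDdeg}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pr}{pr}

\title[ED degree of the calibrated resectioning variety]{Euclidean distance degree of the calibrated resectioning variety}
\author{Claude}
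\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The perspective-$n$-point problem asks for the position and orientation of a calibrated camera that best explain the images of $n$ known points. We prove that, for $n\geq 4$ general points and general image data, its reprojection error has exactly $144n^3-692n^2+1044n-492$ complex critical points. The main tool is a Chern class formula for varieties swept out by products of a plane and a hyperbola.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\C^N$ be an irreducible closed subvariety. For general $\alpha\in\C^N$, the number of critical points of $\sum_i(z_i-\alpha_i)^2$ on the smooth locus of $V$ is finite and does not depend on $\alpha$. This number, introduced in \cite{DHOST}, is the \emph{Euclidean distance degree} $\EDdeg(V)$. When $V$ is a model for some measurements, it is the algebraic degree of least squares estimation in that model.

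Reconstruction from photographs relies on two such estimation problems. In \emph{triangulation} one locates a point seen by known cameras, and in \emph{resectioning} one locates a camera that sees known points. The camera is often \emph{calibrated}, so that only its pose $(R,\bt)\in\SE(3)$ is unknown. Writing $\pr(Y^1,Y^2,Y^3)=(Y^1/Y^3,Y^2/Y^3)$, one then faces the following:

\begin{problem}[Perspective-$n$-point]\label{pnp}
Given world points $X_1,\dots,X_n\in\R^3$ and image points $\alpha_1,\dots,\alpha_n\in\R^2$, find the pose that minimizes the reprojection error
\begin{equation}\label{err}
\sum_{1\leq j\leq n}\|\pr(RX_j+\bt)-\alpha_j\|^2 .
\end{equation}
\end{problem}

The minimizer is the maximum likelihood pose under Gaussian image noise \cite{HZ}. Problem~\ref{pnp} is the nearest point problem for the \emph{calibrated resectioning variety} $V_n\subset\C^{2n}$, the closure of the image of the complexified map $(R,\bt)\mapsto(\pr(RX_j+\bt))_j$.

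For $n=3$ the data can be matched exactly over $\C$, and Grunert reduced this case to a quartic in 1841 \cite{Gr}. For larger $n$, algebraic solvers replace \eqref{err} by a polynomial surrogate, typically one with $40$ critical points for every $n$ \cite{OPnP,UPnP,VMB}. The error \eqref{err} itself is minimized by local methods, branch and bound, or convex relaxation; see \cite{CER}.

For triangulation from $n$ views, Harris and Lowengrub \cite{HL} bounded the ED degree by a cubic polynomial. Maxim, Rodriguez and Wang \cite{MRW} then proved the value $\frac92n^3-\frac{21}2n^2+8n-4$ conjectured in \cite{DHOST}, and variants appear in \cite{FR,HS}. For resectioning with an arbitrary $3\times4$ camera matrix, formulas were conjectured from numerical data in \cite{CDL,DR}. For a calibrated camera we have found no formula, conjectural or proved, in the literature. Our main result supplies one.

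\begin{theorem}\label{main}
Let $n\geq4$, and let $X_1,\dots,X_n$ be general. Then
\[
\EDdeg(V_n)=144n^3-692n^2+1044n-492 .
\]
For general image points, this is the number of critical points of \eqref{err} on $\SE(3,\C)$, and all of them are non-degenerate.
\end{theorem}

The values for $n=4,5,6,7$ are $1828$, $5428$, $11964$ and $22300$. So the true error is algebraically far more complex than its surrogates, even for four points.

As in \cite{MRW}, we convert the count into an Euler characteristic. That paper works on a smooth threefold, where the distance quadric cuts out a surface whose singularities can be listed. Here the variety has dimension six, and we avoid studying its singularities altogether. We use instead that the motions of the image plane preserve the problem. In isotropic coordinates $(x,y)\in\C^n\times\C^n$ the squared distance becomes bilinear, and the orbit of an image under these motions is the product of a plane and a hyperbola. The orbits form a family over an explicit threefold $B$. If $x$ and $y$ are compactified separately, the level sets of the distance turn out to be transversal to the boundary. The count is then an intersection number on $B$ (Theorem~\ref{formula}).

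The use of logarithmic Chern classes to count critical points goes back at least to \cite{CHKS}, and Chern class formulas for ED degrees of smooth projective varieties are given in \cite{AH}. The threefold $B$ is modeled on the wonderful compactifications of \cite{DCP}. We do not treat bundle adjustment, in which the world points are also unknown.

Section~\ref{proper} explains how to read an ED degree off a proper parametrization. Section~\ref{hyp} proves the Chern class formula, and Section~\ref{cv} proves Theorem~\ref{main}.

\section{Proper parametrizations}\label{proper}

Let $\ip{x}{y}=\sum_jx_jy_j$ on $\C^n$. After a linear change of coordinates on $\C^{2n}$, the squared distance from a data point $(u,v)$ is, up to sign,
\[
\Phi(x,y)=\ip{x-u}{y-v}.
\]
We also write $\Phi$ for its pullback to a variety $Z$ mapping to $\C^{2n}$, and we set
\[
e(Z):=\chi\big(Z\setminus\Phi^{-1}(\gamma)\big)\qquad\text{for general }(u,v,\gamma).
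\]
This invariant is additive in $Z$. By \cite{MRW}, it equals $(-1)^{\dim Z}\EDdeg(Z)$ when $Z$ is a smooth closed subvariety. We need a version for maps.

\begin{proposition}\label{index}
Let $\pi:T\to\C^{2n}$ be proper and let $(u,v)$ be general. Denote by $\mathcal F_o$ the Milnor fiber of $\Phi$ at $o\in T$. Then
\[
e(T)=\int_T\big(1-\chi(\mathcal F_o)\big)\,d\chi(o).
\]
\end{proposition}

\begin{proof}
As in \cite{MRW}, embed $\C^{2n}$ in $\C^{2n+1}$ by $(x,y)\mapsto(\ip xy,x,y)$, so that $\Phi$ becomes a general affine function $l$. For any constructible function $\varphi$ on $\C^{2n+1}$, the index formula \cite[Theorem 1.2 with $k=0$, and \S2.2]{ST} states that
\[
\chi(\varphi)-\chi(\varphi|_{l=\gamma})=\sum_{z}\big(\varphi(z)-\psi_{l-l(z)}\varphi(z)\big).
\]
Here $\psi$ denotes nearby cycles, and only the finitely many stratified critical points $z$ of $l$ contribute. Take $\varphi=\pi_*1_T$, and use that nearby cycles commute with proper pushforward \cite{Sch}.
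\end{proof}

The \emph{corank} of $\pi$ at a smooth point of $T$ is the dimension of the kernel of $d\pi$.

\begin{lemma}\label{corank}
Let $T$ be smooth and irreducible, and let $\pi:T\to\C^{2n}$ be birational onto the closure $V$ of its image. Suppose that for every $k\geq1$ the locus of corank $k$ is empty or has dimension less than $\dim T-k$. Let $U\subset T$ be a dense open set. Then, for general data, $\Phi$ has exactly $\EDdeg(V)$ critical points on $T$. They are non-degenerate and lie in $U$.
\end{lemma}

\begin{proof}
The data for which a given point of corank $k$ is critical form an affine space of dimension $2n-\dim T+k$. Hence the points of positive corank, and the points outside $U$, are critical only for data in a set of dimension less than $2n$. Over the locus of corank zero, the incidence variety of critical points and data is smooth of dimension $2n$. Generic smoothness gives non-degeneracy. Finally, shrink $U$ so that it maps isomorphically onto an open subset of $V_{\mathrm{reg}}$, and apply the same argument to $V_{\mathrm{reg}}$.
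\end{proof}

\section{Families of hyperbolas and their Euler characteristics}\label{hyp}

\subsection{A Chern class formula}

Let $B$ be a smooth projective variety. Let $D,E\subset B$ be disjoint reduced divisors with simple normal crossings, and put $B^\circ=B\setminus(D\cup E)$. By the \emph{strata} of $B$ we mean those defined by $D\cup E$, including $B^\circ$.

\begin{definition}
A \emph{family of hyperbolas} over $(B,D,E)$ consists of a line subbundle $W\subset\sO_B^n$, two rank two subbundles $L_\pm\subset\sO_B^n$ containing $W$, and a rational section $\theta$ of $M_+\otimes M_-$ with divisor $2D-2E$, where $M_\pm=L_\pm/W$. Its total space is
\[
T^\circ=\{(b,x,y)\mid b\in B^\circ,\ x\in L_{+,b},\ y\in L_{-,b},\ \bar x\otimes\bar y=\theta(b)\},
\]
where bars denote classes modulo $W$.
\end{definition}

\begin{definition}\label{deftrans}
The family is \emph{transversal} if, for every stratum $\Sigma$, zero is a regular value of $\ip xy$ on each of the following bundles over $\Sigma$:
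\begin{enumerate}[(a)]
\item $x,y\in W\setminus0$;
\item $x\in L_+\setminus W$ and $y\in W\setminus0$, and the same with the roles of $x$ and $y$ exchanged;
\item $x\in L_+\setminus W$ and $y\in L_-\setminus W$, provided that $\Sigma\subset E$.
\end{enumerate}
\end{definition}

Put $\omega=c_1(W^\vee)$ and $m_\pm=c_1(M_\pm^\vee)$, so that $m_++m_-=2E-2D$. Let $\sigma_a$ be the complete symmetric polynomial of degree $a$, with $\sigma_{-1}=0$, and set $\phi^\pm_a=\sigma_{a-2}(\omega,m_\pm)-m_\pm^{a-1}$.

\begin{theorem}\label{formula}
For a transversal family of hyperbolas,
\[
(-1)^{\dim T^\circ}e(T^\circ)=\int_Bc\big(\Omega^1_B(\log(D+E))\big)\cdot K,
\qquad K=(1+2D)\sum_{a,b\geq1}\binom{a+b}{a}\phi_a^+\phi_b^- .
\]
\end{theorem}

\begin{proof}
We first compactify $T^\circ$. The equation $\bar x\otimes\bar y=\theta$ defines a $\C^*$-torsor over $B^\circ$. Its closure in $\bP(M_+\oplus\sO)\times_B\bP(M_-\oplus\sO)$ is given by
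\begin{equation}\label{binom}
\bar x\,\bar y\,s_E^2=s_D^2\,x_0y_0,
\end{equation}
where $s_D,s_E$ are equations of $D,E$, and $x_0,y_0$ are the homogenizing coordinates. Locally this is a binomial equation, so the closure has a toroidal resolution $Z$ \cite{KKMS}. The complement of the torsor in $Z$ has simple normal crossings, and each stratum of $Z$ maps submersively to a stratum of $B$. The logarithmic tangent bundle of $Z$ is an extension of that of $B$ by a trivial line bundle.

On $Z$, let $N_\pm\subset L_\pm\oplus\sO$ be the preimage of the tautological line in $M_\pm\oplus\sO$. It has rank two and contains $W$. Then $\overline T=\bP(N_+)\times_Z\bP(N_-)$ is a smooth compactification of $T^\circ$. Its boundary $\partial$ consists of the preimage of the boundary of $Z$ and the two divisors defined by $\bP(W)\subset\bP(N_\pm)$. If $h_\pm$ are the hyperplane classes, the relative logarithmic tangent bundle of $(\bP(N_\pm),\bP(W))$ has class $h_\pm-\omega$. Therefore
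\[
c\big(T_{\overline T}(-\log\partial)\big)=c\big(T_B(-\log(D+E))\big)(1+h_+-\omega)(1+h_--\omega).
\]

Next consider the divisor
\[
\Theta=\{\ip{x-x_0u}{y-y_0v}=\gamma x_0y_0\}\subset\overline T.
\]
It has class $h_++h_-$ and meets $T^\circ$ in $\Phi^{-1}(\gamma)$. We claim that it is transversal to every stratum of $\overline T$. On a given stratum, each of $x_0,y_0$ vanishes either identically or nowhere. If one of them is nonzero, then $\Theta$ is a general member of a linear system without base points on the stratum, and Bertini's theorem applies. If both vanish, the equation of $\Theta$ is $\ip xy=0$. The stratum then maps submersively to the projectivization of one of the bundles in Definition~\ref{deftrans}; note that if $\bar x$ and $\bar y$ are both nonzero, then $s_E=0$ by \eqref{binom}. This proves the claim.

The logarithmic Gauss--Bonnet theorem now gives
\[
e(T^\circ)=\int_{\overline T}\frac{c(T_{\overline T}(-\log\partial))}{1+h_++h_-}.
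\]
The variety $\overline T$ maps birationally onto the hypersurface \eqref{binom} in the bundle
\[
\varpi:\bP(L_+\oplus\sO)\times_B\bP(L_-\oplus\sO)\to B,
\]
and this hypersurface has class $h_++h_-+2D$. We have
\[
\frac{h_++h_-+2D}{1+h_++h_-}=1-\frac{1-2D}{1+h_++h_-}.
\]
The summand $1$ contributes nothing, because $\varpi_*$ kills terms of degree less than two in $h_+$. Changing the sign of every Chern root, we obtain the asserted formula with
\[
K=(1+2D)\,\varpi_*\frac{(1+\omega-h_+)(1+\omega-h_-)}{1-h_+-h_-}.
\]
It remains to expand the denominator. On $\bP(L_\pm\oplus\sO)$, the class $h_\pm^a$ pushes forward to $\sigma_{a-2}(\omega,m_\pm)$ for $a\geq1$. Hence $h_\pm^a(1+\omega-h_\pm)$ pushes forward to $\phi_a^\pm$ for $a\geq1$, and to zero for $a=0$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $B$ be a point and $W=\C\cdot(1,\dots,1)$. Then $T^\circ$ is the orbit of a general planar configuration under the complexified motions of the plane, and $K=2$. We recover the two critical points of the planar Procrustes problem.
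\end{ex}

\begin{ex}\label{threefold}
Let $\dim B=3$, and put $e_1=m_++m_-$ and $e_2=m_+m_-$. The homogeneous parts of $\sum\binom{a+b}a\phi_a^+\phi_b^-$ are
\begin{gather*}
2,\qquad 12\omega+3e_1,\qquad 40\omega^2+20\omega e_1+4e_1^2-2e_2,\\
100\omega^3+70\omega^2e_1+30\omega e_1^2-20\omega e_2+5e_1^3-5e_1e_2 .
\end{gather*}
Write $m_\pm=E-D\pm r$, and suppose that $\omega D=0$. Since also $ED=0$, the homogeneous parts of $K$ are $K_0=2$ and
\begin{align*}
K_1&=12\omega+6E-2D,\\
K_2&=40\omega^2+40\omega E+14E^2+2D^2+2r^2,\\
K_3&=100\omega^3+140\omega^2E+100\omega E^2+30E^3-2D^3+(20\omega+10E-6D)r^2 .
\end{align*}
With $c_i=c_i(\Omega^1_B(\log(D+E)))$, Theorem~\ref{formula} reads
\begin{equation}\label{three}
e(T^\circ)=2c_3+c_2K_1+c_1K_2+K_3 .
\end{equation}
\end{ex}

\section{Application to computer vision}\label{cv}

We identify $X=(X^1,X^2,X^3)\in\C^3$ with the symmetric bilinear form on $\C^2$ whose matrix is
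\[
\begin{pmatrix}X^1+\sqrt{-1}X^2&X^3\\X^3&-X^1+\sqrt{-1}X^2\end{pmatrix}.
\]
Its determinant is $-X\cdot X$, and the action $X\mapsto g^{\top}Xg$ of $\mathrm{SL}_2$ gives the classical double cover of $\SO(3,\C)$. Let $g$ be any $2\times2$ matrix, with columns $\lambda,\mu$, and let $\bt=\left(\begin{smallmatrix}\tau&d\\d&\sigma\end{smallmatrix}\right)$. Put $Y_j=g^\top X_jg+\bt$. Its off-diagonal entry is the \emph{depth} $z_j=X_j(\lambda,\mu)+d$. The $j$-th image point has isotropic coordinates $(x_j,y_j)$ determined by
\begin{equation}\label{inc}
x_jz_j=X_j(\lambda,\lambda)+\tau,\qquad y_jz_j=X_j(\mu,\mu)+\sigma .
\end{equation}
In these coordinates the reprojection error is $-\Phi$. The pair $[g,\bt]$ is a point of the weighted projective space $\mathbf P=\bP(1,1,1,1,2,2,2)$, and $\SE(3,\C)$ is the open set $\det g\neq0$.

From now on $n\geq4$ and the $X_j$ are general. In particular, with $X_{ij}=X_j-X_i$:
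\begin{enumerate}[(G1)]
\item each form $X_{ij}$ is non-degenerate;
\item no nonzero vector is isotropic for both $X_{ij}$ and $X_{kl}$ when $\{i,j\}\neq\{k,l\}$;
\item no four of the $X_j$ are coplanar.
\end{enumerate}
We abbreviate $\nu_2=\binom n2$ and $\nu_3=\binom n3$. Theorem~\ref{main} will follow from the next statement.

\begin{theorem}\label{vision}
There is a family of hyperbolas over a threefold, with $\omega D=0$, such that:
\begin{enumerate}
\item the family is transversal;
\item $\EDdeg(V_n)=e(T^\circ)$, and for general data this is the number of critical points of \eqref{err}, all of which are non-degenerate;
\item its intersection numbers are
\begin{align*}
2c_3&=-8\nu_3-4\nu_2-8,\\
c_2K_1&=-24\nu_2+96n-104,\\
c_1K_2&=312\nu_3+188\nu_2-240(n-1)^2+12,\\
K_3&=360\nu_3+200\tbinom{n-1}{3}-40n+48 .
\end{align*}
\end{enumerate}
\end{theorem}

Indeed, by \eqref{three}, $\EDdeg(V_n)$ is the sum of these four numbers, which is
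\[
144n^3-692n^2+1044n-492 .
\]
We construct the family and then prove the three assertions in order.

\subsection{The family}\label{family}

Consider triples $(\lambda,\mu,d)$ with $\lambda,\mu\neq0$, modulo $(\lambda,\mu,d)\sim(s\lambda,s'\mu,ss'd)$. They form a line bundle over $\bP^1\times\bP^1$. Let $B_0$ be its projective completion and $D$ the section at infinity. Let $p,q$ be the hyperplane classes of the two factors. The surfaces $Z_j=\{z_j=0\}$ are disjoint from $D$ and have class $H=p+q+D$.

By (G1), the curve $C_{ij}=Z_i\cap Z_j$ is isomorphic to the smooth $(1,1)$-curve $X_{ij}(\lambda,\mu)=0$. There are two kinds of special points on these curves.
\begin{itemize}
\item Each $C_{ij}$ has two \emph{null points}, at which $[\lambda]=[\mu]$ is isotropic for $X_{ij}$. They are the only zeros of $X_{ij}(\lambda,\lambda)$ on $C_{ij}$, and likewise of $X_{ij}(\mu,\mu)$.
\item By (G2), any three of the $Z_j$ meet transversally in two \emph{triple points}, which are not null points. By (G3), no four of them meet.
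\end{itemize}
Let $B$ be obtained from $B_0$ by blowing up all triple and null points, and then the strict transforms of the $C_{ij}$, which are disjoint. Denote the three total exceptional divisors by $P$, $F$ and $G$, in this order, and put $E=P+G$. Note that $F$ is not part of the boundary.

On the open set where $d$ is finite and all $z_j\neq0$, let
\[
w=\Big(\frac1{z_j}\Big)_j,\qquad a_+=\Big(\frac{X_j(\lambda,\lambda)}{z_j}\Big)_j,\qquad a_-=\Big(\frac{X_j(\mu,\mu)}{z_j}\Big)_j .
\]
Let $W$ be spanned by $w$, let $L_\pm$ be spanned by $w$ and $a_\pm$, and put $\theta=\bar a_+\otimes\bar a_-$. By \eqref{inc}, the images of the cameras over a point of this open set are exactly the pairs $(x,y)\in L_+\oplus L_-$ with $\bar x\otimes\bar y=\theta$.

\begin{lemma}\label{extend}
These data extend to a family of hyperbolas over $(B,D,E)$, with
\[
\omega=(n-1)H-2P-F-G,\qquad m_\pm=E-D\pm(p-q).
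\]
\end{lemma}

\begin{proof}
After clearing denominators, the coordinates of $w$ are $\prod_{k\neq j}z_k$. They generate the ideal $(z_i,z_j)$ along $C_{ij}$, and the ideal $(z_iz_j,z_iz_k,z_jz_k)$ at a triple point. On $B$ this ideal becomes $\sO(-2P-F-G)$. So $W$ extends, with the stated class.

The Pl\"ucker coordinates of $L_+$ are $X_{ij}(\lambda,\lambda)\prod_{k\neq i,j}z_k$. By (G2), their common zeros are the triple and null points. There they generate the ideals $(z_i,z_j,z_k)$ and $(z_i,z_j,X_{ij}(\lambda,\lambda))$, respectively, and both are maximal ideals. So $L_+$ extends, and $\omega+m_+=2p+(n-2)H-P-F$. Comparing the two computations shows that $\bar a_+$ has a simple pole along $E$, a simple zero along $D$, and no other zeros or poles. The same argument applies to $L_-$.
\end{proof}

Since $HD=0$, we have $\omega D=0$. We will need coordinates near $F$. At a null point of $C_{ij}$, choose a basis $\lambda_0,\lambda_1$ of isotropic vectors of $X_{ij}$ with $X_{ij}(\lambda_0,\lambda_1)=\frac12$, where $[\lambda_0]$ is the value of $[\lambda]$ at that point. Write $\lambda=\lambda_0+a\lambda_1$ and $\mu=\lambda_0+a'\lambda_1$. Then $X_{ij}(\lambda,\lambda)=a$, $X_{ij}(\mu,\mu)=a'$ and $z_j-z_i=(a+a')/2$. Up to exchanging $i$ and $j$, every point of $F\setminus G$ lies in a chart with coordinates $(\varepsilon,\zeta,\kappa)$, where
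\[
z_j=\varepsilon,\qquad z_i=\varepsilon\zeta,\qquad a-a'=2\varepsilon\kappa .
\]
Write $\bar x=\rho\,\bar a_+$ and $\bar y=\rho^{-1}\bar a_-$. Then $(\varepsilon,\zeta,\kappa,\rho,x_i,y_i)$ are coordinates on $T^\circ$. For $k\neq i,j$, put $\ell_k=X_{ik}(\lambda_0,\lambda_0)$ and $\ell_k'=X_{ik}(\lambda_0,\lambda_1)$. The $\ell_k$ are nonzero and distinct by (G2). Equations \eqref{inc} give
\begin{equation}\label{chart}
\begin{aligned}
x_j&=\zeta x_i+\rho(1-\zeta+\kappa),\\
y_j&=\zeta y_i+\rho^{-1}(1-\zeta-\kappa),\\
x_k&=\rho+\varepsilon\big(\zeta(x_i-\rho)+2\rho\kappa\ell_k'\big)/\ell_k+O(\varepsilon^2),\\
y_k&=\rho^{-1}+\varepsilon\big(\zeta(y_i-\rho^{-1})-2\rho^{-1}\kappa\ell_k'\big)/\ell_k+O(\varepsilon^2).
\end{aligned}
\end{equation}

\subsection{Transversality}

\begin{proof}[Proof of Theorem \ref{vision} (1)]
At a point where $W$ is not isotropic, conditions (a) and (b) of Definition~\ref{deftrans} hold: there are no zeros in case (a), and in case (b) we can move $x$ in the direction of $W$. This settles the stratum $D$, on which $W$ is spanned by $(1,\dots,1)$. It also settles (a) and (b) wherever $W$ is a coordinate axis.

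\emph{Strata in $G$.} Over the component lying above $C_{ij}$, both $L_\pm$ equal the $(i,j)$ coordinate plane. The form is non-degenerate on this plane, so (b) and (c) hold. The strata are unions of fibers of the ruling. On such a fiber, with coordinate $[z_i:z_j]$, the line $W$ is spanned by $(z_j,z_i)$. Since $z_i^2+z_j^2$ has simple zeros, (a) holds.

\emph{Strata of $P\setminus G$.} Such a stratum is a plane with coordinates $[z_1:z_2:z_3]$, say, minus the three coordinate points. Only the first three entries of $x$ and $y$ can be nonzero. Suppose first that $z_1z_2z_3\neq0$. Then $x_i=\xi_i/z_i$, where $\xi$ is a nonzero combination of the fixed vectors $(1,1,1)$ and $(X_i(\lambda,\lambda))_{i\leq3}$. The entries of the second vector are distinct, so at most one $\xi_i$ vanishes. Likewise $y_i=\eta_i/z_i$, and at most one $\eta_i$ vanishes. Hence
\[
\ip xy=\sum_{i\leq3}\xi_i\eta_i/z_i^2
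\]
has a nonzero derivative in some $z_i$. On the line $z_1=0$, only (c) needs checking. There $\ip xy=x_1y_1+A_2/z_2^2+A_3/z_3^2$, where $A_k$ is a nonzero multiple of $X_{1k}(\lambda,\lambda)X_{1k}(\mu,\mu)\neq0$. The derivative in $z_2$ is nonzero.

\emph{The stratum $B^\circ$.} By symmetry we may take $y\in W$, and we may assume that $W$ is isotropic at the point considered. On $F\setminus G$, the line $W$ is spanned by the vector with entries $1,\zeta$ in positions $i,j$, so $\zeta^2=-1$. By \eqref{chart}, with $\rho$ now allowed to vanish, the function is
\[
(1+\zeta^2)x_i+\zeta\rho(1-\zeta+\kappa).
\]
Its derivative in $\kappa$ is nonzero in case (b), and its derivative in $\zeta$ is nonzero in case (a).

Away from $F$, all $z_j$ are nonzero at the points that remain, and the function is
\[
f=\sum_j\frac{\tau+\rho X_j(\lambda,\lambda)}{z_j^2},\qquad(\tau,\rho)\neq(0,0).
\]
We let the $X_j$ vary subject to (G1)--(G3). By generic smoothness, it suffices to show that $f$ is a submersion in these variables. If $\rho=0$, we vary $z_1$. If $\rho\neq0$ and $[\lambda]\neq[\mu]$, we vary $X_1(\lambda,\lambda)$ and keep $z_1$ fixed. If $\rho\neq0$ and $\lambda=\mu$, then $f=\sum_j(\tau'+\rho z_j)/z_j^2$ with $\tau'=\tau-\rho d$. Its derivatives in the $z_j$ vanish simultaneously only if all $z_j$ are equal, which (G2) forbids.
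\end{proof}

\subsection{Critical points}

The map $T^\circ\to\C^{2n}$ is not proper, so we first complete it. Let $\Gamma\subset\mathbf P\times\C^{2n}$ be defined by \eqref{inc}; it is proper over $\C^{2n}$. Let $\Gamma_0\subset\Gamma$ be the locus where $\lambda=0$ or $\mu=0$. There $z_j=d\neq0$, so near $\Gamma_0$ the variety $\Gamma$ is an open subset of $\mathbf P$. Let $\Gamma_1\subset\Gamma$ be the locus where two of the $Y_j$ vanish. It is disjoint from $\Gamma_0$ and lies over the null points.

A point of $T^\circ$ determines $\rho$, and after rescaling $(\lambda,\mu)$ so that $\rho=1$, it determines $\tau$ and $\sigma$ by \eqref{inc}. This defines a morphism $T^\circ\to\Gamma\setminus\Gamma_0$. It is proper, because $\theta$ has a pole along $E$ and hence $T^\circ$ is closed in $(B\setminus D)\times\C^{2n}$. It identifies the part of $T^\circ$ not over $F$ with $\Gamma\setminus(\Gamma_0\cup\Gamma_1)$. Gluing $T^\circ$ to $\Gamma\setminus\Gamma_1$, we obtain an irreducible sixfold
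\[
T=T^\circ\sqcup\Gamma_0
\]
and a proper map $\pi:T\to\C^{2n}$ with image $V_n$. The variety $T$ is smooth away from $\{g=0\}$.

\begin{proposition}\label{immersion}
The map $\pi$ is birational onto $V_n$. On $T\setminus\{g=0\}$, the locus of corank $k\geq1$ is empty or has dimension at most $5-k$.
\end{proposition}

\begin{proof}
Suppose that two poses give the same image and differ by the motion $(R,b)\neq(I,0)$. Then every $Y_j$ lies in the set $\{Y\mid RY+b\in\C Y\}$. This set is a union of solution sets of the linear systems $(R-s)Y=-b$, with $s\in\C$. It has dimension at most one, unless $R$ is a half-turn and $b$ lies on its axis. These exceptional motions form a family of dimension three, and for them the set has dimension two. So such tuples $(Y_j)$ form a set of dimension at most $\max(n+6,2n+3)<3n$. This proves birationality for general $X_j$.

We now bound coranks. Let $\hat Y_j=\left(\begin{smallmatrix}x_j&1\\1&y_j\end{smallmatrix}\right)$, so that $Y_j=z_j\hat Y_j$. Away from $F$, the kernel of $d\pi$ consists of the variations $(\dot g,\dot\bt)$, modulo scaling, such that $\dot Y_j\in\C\hat Y_j$ for all $j$. At most one $Y_j$ vanishes there.

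\emph{Case 1: $\det g\neq0$.} Modulo scaling, $\dot Y_j=AY_j+b$ with $A\in\mathfrak{so}_3$. Let $(A,b)\neq0$ be in the kernel. If $A\neq0$, its eigenspaces are lines. So, whether or not $A=0$, the set $\{0\}\cup\{Y\mid AY+b\in\C Y\}$ has dimension at most one, and it contains every $Y_j$. If $Y_1=0$, then $b\neq0$. Otherwise the remaining $Y_j$, which are non-isotropic by (G1), would lie on the line $\ker A$. Thus $b$ determines $\hat Y_1$.

Letting the $X_j$ vary, the triples formed by $(X_j)_j$, a point of $T$ in this case, and a line in the kernel make up a set of dimension at most $6+5+n$. For general $X_j$, the projectivized kernels therefore sweep out a set of dimension at most $11-2n\leq3$. So the locus of corank $k$ has dimension at most $4-k$.

\emph{Case 2: $g$ has rank one, away from $F$.} We view the $Y_j$ as binary quadratic forms. Write $g=\lambda_0s$ with $s$ a linear form, and complete $\lambda_0$ to a basis $\lambda_0,\lambda_1$. With $\ell_j=X_j(\lambda_0,\lambda_0)$ and $\ell_j'=X_j(\lambda_0,\lambda_1)$, we have
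\[
Y_j=\ell_js^2+\bt,\qquad\dot Y_j=s(\ell_j\alpha+\ell_j'\beta)+\dot\bt,
\]
where $\alpha,\beta$ are arbitrary linear forms. By (G1)--(G3), the points $(\ell_j,\ell'_j)\in\C^2$ are distinct, no four are collinear, and no three have the same first coordinate. Three of them are collinear for only finitely many $[\lambda_0]$.

Suppose that $s$ does not divide $\bt$. The $\dot Y_j$ lie in the span of $s^2$ and $\bt$, hence so do $s\alpha$, $s\beta$ and $\dot\bt$. Thus $\alpha,\beta\in\C s$. The conditions $\dot Y_j\in\C Y_j$ then force the variation to be a scaling, so $k=0$.

Suppose that $\bt=st$, with $s,t$ independent. This locus has dimension four. We must have $\dot\bt=s\dot t$, and the polynomial
\[
\det(\ell s+t,\ \ell\alpha+\ell'\beta+\dot t\,)
\]
must vanish at all the points $(\ell_j,\ell_j')$. It vanishes identically only for a scaling. Otherwise it defines a conic through these points and through the point at infinity of the $\ell'$-axis. Among these $n+1\geq5$ points no four are collinear, so there is at most one such conic. Hence $k\leq1$.

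Suppose finally that $\bt\in\C s^2$. If no $Y_j$ vanishes, the locus has dimension three. All $\dot Y_j$ lie in $\C s^2$, which means that $\dot Y_j=f(\ell_j,\ell_j')s^2$ for an affine function $f$. So $k=2$. Now let $Y_1=0$. This locus is parametrized by $([\lambda_0],[s],\hat Y_1)$ and has dimension four. If the other $n-1$ points are not collinear, then $\dot Y_j$ has the same form as before, and $f(\ell_1,\ell_1')=0$ unless $\hat Y_1\in\C s^2$. So either $k=1$, or $k=2$ on a locus of dimension two. If the other points are collinear, these dimensions drop by one and $k$ grows by at most one.

\emph{Case 3: points over $F$.} This locus has dimension five. We use \eqref{chart} at $\varepsilon=0$, and put $\Delta=x_i/\rho+\rho y_i-2$. A vector in the kernel has $\dot x_i=\dot y_i=0$. If $\dot\varepsilon=0$, then $\dot\rho=0$, and $(\dot\zeta,\dot\kappa)$ is killed by the Jacobian matrix of $(x_j,y_j)$. This matrix is nonzero and has determinant $-\Delta$. If $\dot\varepsilon\neq0$, then differentiating $x_ly_l$ and $x_l-x_m$, for two indices $l,m\notin\{i,j\}$, gives
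\[
\zeta\Delta=0,\qquad\zeta(x_i-\rho)\Big(\frac1{\ell_l}-\frac1{\ell_m}\Big)+2\rho\kappa\Big(\frac{\ell_l'}{\ell_l}-\frac{\ell_m'}{\ell_m}\Big)=0 .
\]
Thus $k\leq2$, and $k\geq1$ only where $\zeta\Delta=0$. Moreover, $k=2$ requires both $\Delta=0$ and the second equation. Since $\ell_l\neq\ell_m$, these cut out a set of dimension three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vision} (2)]
By Lemma~\ref{corank} and Proposition~\ref{immersion}, $\Phi$ has $\EDdeg(V_n)$ critical points on $T\setminus\{g=0\}$. They are non-degenerate, and they are poses with all $z_j\neq0$. Each has Milnor fiber homotopy equivalent to $S^5$, so it contributes $1$ to the integral in Proposition~\ref{index}.

Near $\{g=0\}$ we normalize $d=1$, and $T$ is the quotient of an open set in $\C^6$ by $g\mapsto-g$. Let $u_0,v_0$ be the means of the $u_j$ and of the $v_j$, and put $X_u=\sum_j(u_j-u_0)X_j$ and $X_v=\sum_j(v_j-v_0)X_j$. On $\{g=0\}$, the only critical point of $\Phi$ is $(\tau,\sigma)=(u_0,v_0)$, and the other points of this locus have contractible Milnor fibers. At the critical point, the quadratic part of $\Phi$ on $\C^6$ is
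\[
n(\tau-u_0)(\sigma-v_0)-X_v(\lambda,\lambda-u_0\mu)-X_u(\mu,\mu-v_0\lambda).
\]
It is non-degenerate for general data, as one sees by taking $u_0=v_0=0$. The Milnor fiber in $T$ is then homotopy equivalent to the quotient of $S^5$ by an involution with fixed set $S^1$. Its Euler characteristic is zero. Proposition~\ref{index} gives
\[
e(T)=\EDdeg(V_n)+1 .
\]

It remains to show that $e(\Gamma_0)=1$. The locus $\{\mu=0\}$ is $(\C^2/\pm)\times\C^2$. After translating $\tau$ by the mean of the $X_j(\lambda,\lambda)$, the function $\Phi$ on it is $n(\tau-u_0)(\sigma-v_0)-X_v(\lambda,\lambda)$ plus a constant. The general fiber is the quotient of a smooth affine quadric threefold by an involution with fixed set $\C^*$, so it has Euler characteristic zero. Hence $e(\{\mu=0\})=1$. In the same way $e(\{\lambda=0\})=e(\{g=0\})=1$, and inclusion-exclusion gives $e(\Gamma_0)=1$.
\end{proof}

\subsection{Intersection numbers}

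\begin{proof}[Proof of Theorem \ref{vision} (3)]
On $B_0$ we have $p^2=q^2=HD=0$, $H^3=2$ and $H^2p=H^2q=Hpq=1$. The canonical class is $-3H+D$. There are $2\nu_3$ triple points and $2\nu_2$ null points.

After the point blowups, the strict transform $C$ of $C_{ij}$ satisfies
\[
HC=2,\qquad pC=qC=1,\qquad PC=2(n-2),\qquad FC=2 .
\]
It is the transversal intersection of the strict transforms of $Z_i$ and $Z_j$, so its normal bundle has degree $2(H-P-F)C=-4(n-2)$. The blowup formulas \cite{Ful} now give
\begin{gather*}
P^3=2\nu_3,\qquad F^3=2\nu_2,\qquad G^3=12\nu_3,\\
G^2H=G^2F=-2\nu_2,\qquad G^2p=G^2q=-\nu_2,\qquad G^2P=-6\nu_3 .
\end{gather*}
All other cubic monomials in $H,p,q,P,F,G$ that involve $P$, $F$ or $G$ vanish. Furthermore,
\[
c_1=-3H+2D+3P+2F+2G,\qquad r^2=(p-q)^2=-2pq .
\]
With the class $\omega$ of Lemma~\ref{extend}, we obtain
\begin{gather*}
\omega^3=2\tbinom{n-1}3,\qquad\omega^2E=\omega E^2=2\nu_3,\qquad E^3=-4\nu_3,\qquad D^3=2,\\
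\omega r^2=-2(n-1),\qquad Er^2=0,\qquad Dr^2=-2,\qquad c_1D^2=4,\qquad c_1r^2=2,\\
c_1\omega^2=6\nu_3+6\nu_2-6(n-1)^2,\qquad c_1\omega E=6\nu_3-2\nu_2,\qquad c_1E^2=2\nu_2-12\nu_3 .
\end{gather*}
Substituting into Example~\ref{threefold} gives the stated values of $K_3$ and $c_1K_2$.

For $c_2$ and $c_3$ we use the logarithmic Gauss--Bonnet theorem. If $S$ is a component of $D+E$, then $c_2S$ is the Euler characteristic of its open stratum. This gives
\[
c_2D=4,\qquad c_2P=0,\qquad c_2G=2\big(2-2(n-2)\big)\nu_2=4\nu_2-12\nu_3 .
\]
If $S$ is a smooth surface transversal to $D+E$, then $\chi(S\cap B^\circ)=c_2S+c_1S^2+S^3$. A general member of $|H|$ meets $B^\circ$ in $\bP^1\times\bP^1$ minus $2\nu_2$ points, so $c_2H=8-2\nu_2$. A component of $F$ meets $B^\circ$ in $\bP^2$ minus a point, so $c_2F=-2\nu_2$. Therefore
\[
c_2\omega=6\nu_3-4\nu_2+8(n-1),
\]
and the value of $c_2K_1$ follows.

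Finally, $B^\circ$ is obtained from $B_0\setminus D$ by removing $\bigcup C_{ij}$ and adding $F\setminus G$. These three varieties have Euler characteristics $4$, $2\nu_2-4\nu_3$ and $4\nu_2$. Hence
\[
c_3=-\chi(B^\circ)=-(4\nu_3+2\nu_2+4).
\]
This completes the proof of Theorem~\ref{vision}, and with it the proof of Theorem~\ref{main}.
\end{proof}

\begin{remark}
Theorem~\ref{main} also holds when the terms of \eqref{err} carry arbitrary positive weights. One inserts the weights in $\ip xy$ and in the means $u_0,v_0$, and the proof is otherwise unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} P. Aluffi, C. Harris, \emph{The Euclidean distance degree of smooth complex projective varieties}, Algebra Number Theory 12 (2018), 2005--2032.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan, B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006), 671--697.

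\bibitem{CER} B.-S. Chen, C. E. Eaton, D. M. Rosen, \emph{PnP*: A certifiable solver for Perspective-n-Point}, arXiv:2610.31797.

\bibitem{CDL} E. Connelly, T. Duff, J. Loucks-Tavitas, \emph{Algebra and geometry of camera resectioning}, arXiv:2309.04028.

\bibitem{DCP} C. De Concini, C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995), 459--494.

\bibitem{DHOST} J. Draisma, E. Horobe\c{t}, G. Ottaviani, B. Sturmfels, R. Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. 16 (2016), 99--149.

\bibitem{DR} T. Duff, F. Rydell, \emph{Metric multiview geometry---a catalogue in low dimensions}, arXiv:2402.00648.

\bibitem{FR} B. Finkel, J. I. Rodriguez, \emph{The Euclidean distance degree of one-parameter anchored multiview varieties}, arXiv:2512.18521.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

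\bibitem{Gr} J. A. Grunert, \emph{Das Pothenotische Problem in erweiterter Gestalt nebst \"uber seine Anwendungen in der Geod\"asie}, Archiv der Mathematik und Physik 1 (1841), 238--248.

\bibitem{HL} C. Harris, D. Lowengrub, \emph{The Chern-Mather class of the multiview variety}, arXiv:1701.07079.

\bibitem{HZ} R. Hartley, A. Zisserman, \emph{Multiple view geometry in computer vision}, 2nd ed., Cambridge University Press, 2004.

\bibitem{HS} P. Hrub\'y, E. Shehu, \emph{Triangulation of points constrained to a plane}, arXiv:2604.27246.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{UPnP} L. Kneip, H. Li, Y. Seo, \emph{UPnP: An optimal $O(n)$ solution to the absolute pose problem with universal applicability}, ECCV 2014.

\bibitem{MRW} L. G. Maxim, J. I. Rodriguez, B. Wang, \emph{Euclidean distance degree of the multiview variety}, SIAM J. Appl. Algebra Geom. 4 (2020), 28--48.

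\bibitem{Sch} J. Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem{ST} J. Sch\"urmann, M. Tib\u{a}r, \emph{Index formula for MacPherson cycles of affine algebraic varieties}, Tohoku Math. J. 62 (2010), 29--44; arXiv:math/0603338.

\bibitem{VMB} J. Vr\'abl\'ikov\'a, E. Malis, L. Bus\'e, \emph{Efficient closed-form approaches for pose estimation using Sylvester forms}, arXiv:2604.14747.

\bibitem{OPnP} Y. Zheng, Y. Kuang, S. Sugimoto, K. \AA{}str\"om, M. Okutomi, \emph{Revisiting the PnP problem: A fast, general and optimal solution}, ICCV 2013.

\end{thebibliography}

\end{document}
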